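\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Spectrum and rigidity of self-expanders]{Spectrum and rigidity of self-expanders from one integral identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of the theorem of Cheng and Zhou on the drifted Laplacian of a properly immersed $n$-dimensional self-expander: the spectrum is discrete, its bottom is at least $n/2$, and equality holds only for linear subspaces. All three assertions are read off from one identity, proved by one application of the divergence theorem. Next we obtain their refined bound $n/2+\inf|\bH|^2$, with its equality case now in every codimension. Finally we give direct proofs of their results on mean convex self-expanders and on the stability operator.
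\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with self-expanders of the mean curvature flow. These are the immersed submanifolds $\Sigma^n$ of $\R^{n+k}$, $k\geq1$, whose mean curvature vector and position vector are related by
\begin{equation}\label{expander}
\bH=\frac12x^\perp .
\end{equation}
Throughout, $\Sigma$ is smooth, connected and without boundary.

Self-expanders model the long-time behavior of graphical flows \cite{EH} and the flows that come out of cones \cite{AIC}. They are stationary for the measure $dm=e^{|x|^2/4}d\sigma$, and the operator attached to this measure is the drifted Laplacian $\cL=\Delta+\frac12\langle x,\nabla\cdot\rangle$. On $\R^n$ its spectral theory goes back to Escobedo and Kavian \cite{EK}. On general self-expanders it was developed by Cheng and Zhou \cite{CZ}, whose main result consists of the following two statements.

\begin{theorem}[\cite{CZ}]\label{th-discrete}
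Let $\Sigma^n\subset\R^{n+k}$ be a properly immersed self-expander. Then $\cL$ has discrete spectrum in $L^2(\Sigma,dm)$. In particular, the bottom $\lambda_1$ of the spectrum is an eigenvalue.
\end{theorem}

\begin{theorem}[\cite{CZ}]\label{th-bottom}
Under the same hypotheses $\lambda_1\geq\frac n2$, with equality if and only if $\Sigma$ is a linear subspace.
\end{theorem}

In \cite{CZ} discreteness, the inequality and the equality case have separate proofs. The first conjugates $\cL$ to a Schr\"odinger operator and quotes a criterion for potentials tending to infinity. The second quotes the criterion of positive solutions, applied to $e^{-|x|^2/4}$. The third uses a positive eigenfunction, a logarithmic substitution and a limit of cut-off functions. Later, Impera and Rimoldi \cite{IR} derived the inequality by comparing the same positive solution with Dirichlet eigenfunctions of compact domains. Ancari and Cheng \cite{AC} added upper bounds for $\lambda_1$.

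We replace the three arguments by the identity
\begin{equation}\label{identity}
\int_\Sigma|\nabla u|^2\,dm=\frac n2\int_\Sigma u^2\,dm+\int_\Sigma\Bigl|\nabla u+\frac12ux\Bigr|^2dm .
\end{equation}
The point is to complete the square in $\R^{n+k}$, with the whole position vector rather than its tangential part. Then no curvature term is left, and the last integral does all the work. Its sign gives $\lambda_1\geq\frac n2$. Its size keeps $u$ from spreading to infinity, which gives discreteness. Its vanishing makes $x$ tangent to $\Sigma$, which gives rigidity. Neither spectral criterion is needed, nor is the positivity or regularity of an eigenfunction.

On $\R^n$, \eqref{identity} is a form of the classical factorization of the harmonic oscillator. The closest earlier computation on self-expanders is that of Bernstein and Wang \cite[Proposition A.1]{BW}, an analogue of Ecker's inequality on self-shrinkers \cite{E}. By the same integration by parts they prove $\int(4n+|x|^2)u^2dm\leq16\int|\nabla u|^2dm$ on asymptotically conical hypersurfaces. Thus the tail estimate that we use for Theorem \ref{th-discrete} is theirs. Their inequality has the constant $\frac n4$, however, and so yields neither the sharp bound nor its equality case.

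The identity also gives the refinement below. In \cite{CZ} the equality case is proved for $k=1$, by means of a Simons-type equation.

\begin{theorem}\label{th-refined}
Let $\Sigma^n\subset\R^{n+k}$, $k\geq1$, be a properly immersed self-expander. Then
\[
\lambda_1\geq\frac n2+\inf_\Sigma|\bH|^2,
\]
with equality if and only if $\Sigma$ is a linear subspace.
\end{theorem}

In place of that equation we use a computation at the point nearest to the origin. It is the traced form of an argument that Li and Xing \cite[Lemma 2.2 and Section 4]{LX} gave for surfaces in $\R^4$ with constant $|\bH|$.

The two remaining theorems of \cite{CZ} concern hypersurfaces, and we prove them too. Let $A$ be the second fundamental form, and call $\Sigma$ mean convex if its mean curvature $H$ is nonnegative for a choice of unit normal field.

\begin{theorem}[\cite{CZ}]\label{th-convex}
Let $\Sigma^n\subset\R^{n+1}$, $n\geq2$, be a properly immersed mean convex self-expander, and let $B_R$ be its geodesic balls about a fixed point. Let $h>0$ be a function on some interval $[\delta,\infty)$, $\delta>0$, such that $t/h(t)$ is nonincreasing and $\int_\delta^\infty t/h(t)\,dt=\infty$. If
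\[
\int_{B_R}|A|^2\,dm\leq Ch(R)
\]
for a constant $C$ and all large $R$, then $\Sigma$ is a hyperplane through the origin.
\end{theorem}

The original proof combines a Liouville lemma of Tasayco and Zhou with an analysis of equality in Kato's inequality. We show directly that $A/H$ is parallel. This quotient is familiar from the work of Huisken \cite{Hu} and Colding, Ilmanen and Minicozzi \cite{CIM} on self-shrinkers; see Smoczyk \cite{Sm} for self-expanders.

The last result is about the bottom $\mu_1\in[-\infty,\infty)$ of the spectrum of the stability operator $L=\cL+|A|^2-\frac12$.

\begin{theorem}[\cite{CZ}]\label{th-stability}
Let $\Sigma^n\subset\R^{n+1}$ be a properly immersed self-expander. Then $\mu_1\leq\lambda_1+\frac12$, with equality if and only if $\Sigma$ is a hyperplane through the origin. If $\Sigma$ is mean convex, then also $\mu_1\geq1$.
\end{theorem}

The note is arranged as follows. Section \ref{notation} fixes the notation. Section \ref{spectrum} contains the whole proof of Theorems \ref{th-discrete}--\ref{th-refined}. Sections \ref{convex} and \ref{stability}, on which it does not depend, treat Theorems \ref{th-convex} and \ref{th-stability}.

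\section{Notation and standard facts}\label{notation}

From now on $x:\Sigma^n\to\R^{n+k}$ is a properly immersed self-expander. Properness means that the sets $\{|x|\leq R\}\subset\Sigma$ are compact. It implies that $\Sigma$ is complete and that $|x|$ attains its minimum.

The operators $\nabla$, $\dv$ and $\Delta$ are those of $\Sigma$, and tangent vectors are regarded as vectors in $\R^{n+k}$. Write $x=x^T+x^\perp$. From $\Delta x=\bH$ and \eqref{expander},
\begin{equation}\label{basic}
x^T=\frac12\nabla|x|^2,\qquad \dv x^T=n+\langle x,\bH\rangle=n+\frac12|x^\perp|^2 .
\end{equation}

Let $\|\cdot\|$ be the norm of $L^2(\Sigma,dm)$, for functions or for vector-valued maps. Let $W$ be the completion of $C_0^\infty(\Sigma)$ in the norm $(\|u\|^2+\|\nabla u\|^2)^{1/2}$. As $\Sigma$ is complete, $W$ contains every smooth function of finite norm. The operator $-\cL$ is the self-adjoint operator of the form $\|\nabla u\|^2$ on $W$, and
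\[
\lambda_1=\inf\{\|\nabla u\|^2:\ u\in W,\ \|u\|=1\}.
\]
Section \ref{spectrum} uses two textbook facts from analysis (see, e.g., \cite{G}).
\begin{itemize}
\item[(a)] (Rellich's theorem.) A bounded sequence in $W$ has a subsequence that converges in $L^2$ on every compact subset of $\Sigma$.
\item[(b)] If the inclusion $W\subset L^2(\Sigma,dm)$ is compact, then the spectrum of $\cL$ is discrete, and the infimum $\lambda_1$ is attained by an eigenfunction.
\end{itemize}

\section{The spectrum of the drifted Laplacian}\label{spectrum}

We begin with the identity.

\begin{lemma}\label{lem-identity}
Every $u\in W$ satisfies \eqref{identity} and $\|ux\|\leq4\|\nabla u\|$.
\end{lemma}

\begin{proof}
Let $u\in C_0^\infty(\Sigma)$. By \eqref{basic},
\begin{align*}
e^{-|x|^2/4}\dv\bigl(u^2e^{|x|^2/4}x^T\bigr)
&=2u\langle\nabla u,x\rangle+\tfrac12u^2|x^T|^2+u^2\bigl(n+\tfrac12|x^\perp|^2\bigr)\\
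&=nu^2+2\bigl|\nabla u+\tfrac12ux\bigr|^2-2|\nabla u|^2 .
\end{align*}
Integration against $dm$ gives \eqref{identity}. Consequently
\[
\tfrac12\|ux\|\leq\bigl\|\nabla u+\tfrac12ux\bigr\|+\|\nabla u\|\leq2\|\nabla u\| .
\]
So $u\mapsto ux$ is continuous in the norm of $W$, and both assertions extend to $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-discrete}]
By Lemma \ref{lem-identity},
\[
\int_{\{|x|>R\}}u^2\,dm\leq\frac{16}{R^2}\|\nabla u\|^2\qquad(u\in W).
\]
Thus a bounded sequence in $W$ is uniformly small in $L^2$ outside the compact set $\{|x|\leq R\}$ when $R$ is large. The subsequence given by (a) is therefore Cauchy in $L^2(\Sigma,dm)$, and (b) applies.
\end{proof}

For the equality case we need the well-known fact that a smooth cone is flat. We include a proof valid for immersions.

\begin{lemma}\label{lem-cone}
If $x^\perp\equiv0$, then $\Sigma$ is a linear subspace.
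\end{lemma}

\begin{proof}
At a minimum point $p$ of $|x|$ we have $x^T=0$, so $x(p)=0$. Let $c(t)$, $t\geq0$, be the image of a unit speed geodesic starting at $p$. Since $c$ is tangent and $c''$ is normal, $(|c|^2)''=2$, whence $|c(t)|=t$. An arc as long as its chord is straight, so $c(t)=tc'(0)$; that is, $x\circ\exp_p=dx_p$. As $\exp_p$ is onto and $dx_p$ is injective, $x$ is a bijection, hence an isometry, of $\Sigma$ onto $dx_p(T_p\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-bottom}]
The inequality is immediate from \eqref{identity}. If $\lambda_1=\frac n2$, a first eigenfunction $u$ satisfies
\[
\nabla u+\tfrac12ux=0 .
\]
The tangential part of this equation says that $ue^{|x|^2/4}$ has zero weak gradient, so it is a nonzero constant. The normal part then says that $x^\perp\equiv0$, and Lemma \ref{lem-cone} applies. Conversely, on a linear subspace $u=e^{-|x|^2/4}$ belongs to $W$ and solves this equation, so $\lambda_1=\frac n2$.
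\end{proof}

\begin{proof}[Proof of Theorem \ref{th-refined}]
Separating tangential and normal parts in \eqref{identity}, we get
\[
\|\nabla u\|^2=\int_\Sigma\Bigl(\frac n2+|\bH|^2\Bigr)u^2\,dm+\bigl\|\nabla u+\tfrac12ux^T\bigr\|^2 ,
\]
which proves the inequality. If equality holds, a first eigenfunction is again a nonzero multiple of $e^{-|x|^2/4}$, and $|\bH|^2$ equals its infimum everywhere. So $|x|^2-|x^T|^2=4|\bH|^2$ is constant. At a minimum point of $|x|$ the field $x^T$ vanishes, and there
\[
\dv x^T=\tfrac12\Delta|x|^2=\tfrac12\Delta|x^T|^2=|\nabla x^T|^2\geq\tfrac1n(\dv x^T)^2 .
\]
Since $\dv x^T=n+2|\bH|^2$, the constant $|\bH|$ is zero, and Lemma \ref{lem-cone} applies. The converse is part of Theorem \ref{th-bottom}.
\end{proof}

\section{Mean convex self-expanding hypersurfaces}\label{convex}

Let $k=1$ and let $\bn$ be a unit normal field. We identify $A$ with the shape operator $d\bn$, so that $H=\operatorname{tr}A=-\frac12\langle x,\bn\rangle$. Differentiation gives $\nabla H=-\frac12Ax^T$ and $\nabla x^T=I+2HA$. By the Codazzi equation,
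\[
\nabla^2H=-\tfrac12\nabla_{x^T}A-\tfrac12A-HA^2 .
\]
Inserting this in Simons' identity $\Delta A=\nabla^2H+HA^2-|A|^2A$, and then taking the trace, we recover the known equations
\begin{equation}\label{simons}
\cL A+\bigl(|A|^2+\tfrac12\bigr)A=0,\qquad \cL H+\bigl(|A|^2+\tfrac12\bigr)H=0 .
\end{equation}
If $H\geq0$, the strong maximum principle shows that $H\equiv0$ or $H>0$.

\begin{proof}[Proof of Theorem \ref{th-convex}]
By Lemma \ref{lem-cone} it suffices to rule out $H>0$. In that case $V(t)=\int_{B_t}|A|^2dm$ is positive and nondecreasing, and the hypothesis gives
\begin{equation}\label{growth}
\int_1^\infty\frac{t}{V(t)}\,dt=\infty .
\end{equation}

We first show that $P=A/H$ is parallel. By \eqref{simons},
\[
\dv\bigl(e^{|x|^2/4}H^2\nabla P\bigr)=e^{|x|^2/4}(H\cL A-A\cL H)=0 .
\]
Pair this with $\phi^2P$, where $\phi$ is Lipschitz with compact support. Integration by parts and the Cauchy--Schwarz inequality give
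\begin{equation}\label{energy}
\int_\Sigma\phi^2H^2|\nabla P|^2dm\leq4\int_\Sigma|A|^2|\nabla\phi|^2dm .
\end{equation}
We choose $\phi$ as in the classical volume test for parabolicity. Put $b_j=4^j/V(2^{j+1})$. The integral of $t/V(t)$ over $[2^{j+1},2^{j+2}]$ is at most $6b_j$, so $\sum b_j=\infty$. For $i\leq N$ set $S=b_i+\dots+b_N$. Let $\phi$ be the continuous function of the distance to the center of the balls that equals $1$ up to $2^i$, decreases linearly by $b_j/S$ on $[2^j,2^{j+1}]$ for $i\leq j\leq N$, and vanishes beyond $2^{N+1}$. Then
\[
\int_\Sigma|A|^2|\nabla\phi|^2dm\leq\sum_{j=i}^N\frac{b_j^2}{S^2}\,\frac{V(2^{j+1})}{4^j}=\frac1S .
\]
Letting $N\to\infty$ in \eqref{energy}, we find $\nabla P=0$ on $B_{2^i}$ for every $i$.

The Codazzi equation now reads $dH(X)PY=dH(Y)PX$. By \eqref{simons}, $H$ is not constant. At a point where $dH\neq0$ there is a unit tangent vector $v$ with $dH(v)=0$, because $n\geq2$, and it satisfies $Pv=0$. The parallel transport of $v$ along any curve stays in $\ker P=\ker A$, so it is constant in $\R^{n+1}$. Hence the fixed vector $v$ is tangent to $\Sigma$ everywhere.

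By completeness the flow $\Phi_t$ of $v$ exists for all $t$, and $x\circ\Phi_t=x+tv$. Thus $\Phi_t$ is an isometry that preserves $|A|$, and it maps $B_1$ into $B_{t+1}$ for $t\geq0$. Therefore
\[
V(t+1)\geq\int_{B_1}|A|^2e^{|x+tv|^2/4}d\sigma\geq ce^t\qquad(t\geq0)
\]
for some $c>0$. This contradicts \eqref{growth}.
\end{proof}

\begin{remark}
The arXiv version of \cite[Theorem 1.4]{CZ} prints $\int t/h(t)\,dt<\infty$. This is a misprint: the examples given there and the lemma used in its proof both have a divergent integral. With the printed condition, the product of $\R^{n-1}$ with a nonstraight self-expanding plane curve would be a counterexample, for $h(t)=e^{t^2}$.
\end{remark}

\section{The bottom of the spectrum of the stability operator}\label{stability}

By definition, $\mu_1$ is the infimum of
\[
Q(\varphi)=\int_\Sigma\Bigl(|\nabla\varphi|^2+\bigl(\tfrac12-|A|^2\bigr)\varphi^2\Bigr)dm
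\]
over $\varphi\in C_0^\infty(\Sigma)$ with $\|\varphi\|=1$.

\begin{proof}[Proof of Theorem \ref{th-stability}]
Let $u$ be a first eigenfunction of $\cL$ with $\|u\|=1$. Since $|u|$ is also a minimizer, elliptic regularity and the strong maximum principle allow us to take $u>0$. Choose $\varphi_j\in C_0^\infty(\Sigma)$ of norm $\|\varphi_j\|=1$ converging to $u$ in $W$ and almost everywhere. If $\mu_1>-\infty$, Fatou's lemma applied to $\mu_1\leq Q(\varphi_j)$ gives
\[
\mu_1+\int_\Sigma|A|^2u^2\,dm\leq\lambda_1+\frac12 .
\]
Hence $\mu_1\leq\lambda_1+\frac12$ in all cases, and equality forces $A\equiv0$. Then $x^\perp=2\bH=0$ and Lemma \ref{lem-cone} applies. Conversely, on a hyperplane through the origin $L=\cL-\frac12$, so $\mu_1=\lambda_1+\frac12=\frac{n+1}2$.

Finally, let $\Sigma$ be mean convex. If $H\equiv0$, then $\mu_1=\frac{n+1}2\geq1$. If $H>0$, multiply the equation for $H$ in \eqref{simons} by $\varphi^2/H$ and integrate by parts. The result is
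\[
Q(\varphi)-\|\varphi\|^2=\int_\Sigma H^2|\nabla(\varphi/H)|^2dm\geq0 ,
\]
so $\mu_1\geq1$.
\end{proof}

\end{document}
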